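# Voters needed for tournaments of bounded clique-width

Claude

*Autonomous unpublished manuscript*

## Abstract

If a pattern of pairwise majorities has a simple description, can a small electorate produce it? Every tournament on $n$ alternatives is the majority relation of some electorate, and the worst tournaments need $\Theta(n/\log n)$ voters. That lower bound comes from counting and says nothing about structured tournaments. We answer the question, up to a constant factor, for tournaments of bounded clique-width. For every fixed $w\ge4$, the largest number of voters needed by an $n$-vertex tournament of clique-width at most $w$ is $\Theta(\log n/\log\log n)$. The lower bound is attained by explicit tournaments made of two transitive halves. The upper bound holds with every majority carried by a single vote. For bounded linear clique-width, a number of voters independent of $n$ suffices. The lower bound turns each voter into a family of intervals, and the upper bound reuses the same voters throughout a decomposition of the tournament.

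**Keywords:** majority voting; tournaments; McGarvey's theorem; majority dimension; clique-width; interval graphs

## 1. Introduction

A *profile* on a finite set $V$ of alternatives is a list of rankings of $V$, one for each voter. The *margin* of $u$ over $v$ is the number of voters who rank $u$ above $v$ minus the number who rank $v$ above $u$. The profile *induces* a tournament $T$ on $V$ if the margin of $u$ over $v$ is positive for every arc $u\to v$. It does so with *unit margin* if all these margins equal $1$.

McGarvey (1953) showed that every tournament is induced by some profile. The fewest voters that induce $T$ is its *majority dimension*, written $\dim(T)$. By Stearns (1959) and Erdős and Moser (1964), its maximum over tournaments on $n$ vertices has order $n/\log n$.

Structure can reduce this number to a constant. If one tournament is substituted for a vertex of another, and $k$ voters induce each of them, then $k$ voters induce the result (Bachmeier et al. 2019). Tournaments built by repeated substitution from pieces of bounded size therefore need only boundedly many voters. In such a tournament, all the alternatives in a block look alike to every alternative outside it.

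Suppose instead that a block may contain a bounded number of kinds of alternative. This is the step from substitution to clique-width. Does a bounded electorate still suffice, and if not, how fast must it grow? We show that two kinds per block already force it to grow, and that the rate is $\log n/\log\log n$.

### 1.1 Tournaments of bounded clique-width

A *$w$-expression* builds a digraph with vertex labels in $\{1,\dots,w\}$ by four operations:

- create a labelled vertex;
- take the disjoint union of two labelled digraphs;
- for labels $i\ne j$, add every arc from a vertex labelled $i$ to a vertex labelled $j$;
- change every label $i$ to $j$.

The *clique-width* of a tournament is the least $w$ for which a $w$-expression builds it (Courcelle and Olariu 2000). Its *linear clique-width* is defined in the same way, except that one side of every union must be a single vertex (Gurski and Wanke 2005). We write $f_w(n)$ for the largest majority dimension of an $n$-vertex tournament of clique-width at most $w$.

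### 1.2 Why the usual obstructions do not apply

Counting cannot show that $f_w(n)$ grows. There are at most $n!\,2^{O_w(n)}$ tournaments of clique-width at most $w$ on a given set of $n$ vertices. For large $n$ this is far fewer than the number of profiles of three voters.

Two structural obstructions are also known. A tournament induced by few voters has a small dominating set (Alon et al. 2006) and a transitive subtournament of polynomial size (Milans, Schreiber and West 2011). Our examples pass both tests: they are dominated by two vertices, and half of their vertices form a transitive tournament.

### 1.3 Contributions

1. **Bounded clique-width does not bound the number of voters** (Section 3.1). We give an explicit tournament of clique-width at most $4$ on $2^{h+1}$ vertices that needs $\Omega(h/\log h)$ voters.

2. **Bounded linear clique-width does** (Section 3.4). Every tournament of linear clique-width at most $w$ is induced with unit margin by $1+2^{6w-4}$ voters.

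3. **$f_w(n)=\Theta(\log n/\log\log n)$ for every fixed $w\ge4$** (Section 3.5). Consequently, the smallest tournament of clique-width at most $w$ that $k$ voters cannot induce has $2^{\Theta(k\log k)}$ vertices, for large odd $k$.

### 1.4 Related work

The closest work is that of Bachmeier et al. (2019), who studied majority dimension and its behaviour under substitution. We have not found the question for clique-width stated in print, and we know of no earlier bounds on $f_w(n)$ beyond those for all tournaments.

Several ingredients are classical. Using voters in pairs that cancel on all but chosen arcs goes back to McGarvey (1953) and Erdős and Moser (1964). The relations that a pair can express are the two-dimensional orders of Dushnik and Miller (1941). Lemma 3.2 is a bipartite form of the fractional Helly theorem for intervals (Abbott and Katchalski 1979). Lemma 3.3 is in the spirit of the factorization theorems of Simon (1990) and Colcombet (2007). The balancing argument of Appendix A is standard; see Courcelle and Vanicat (2003). We prove each of these in the form we need.

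Section 2 introduces hierarchies and pairs of voters and outlines the construction. Section 3 proves the lower bound and then the upper bounds. Section 4 lists what remains open, and Appendix A contains the balancing argument.

## 2. Preliminaries

Throughout, $T$ is a tournament on a set $V$ of $n\ge2$ vertices. Deleting alternatives from every ranking leaves the other margins unchanged, so a subtournament of $T$ needs no more voters than $T$. Adding a ranking and its reverse also leaves all margins unchanged.

### 2.1 Hierarchies and twins

A *hierarchy* on $V$ is a rooted tree whose nodes are nonempty subsets of $V$. Its root is $V$, its leaves are the singletons, and every other node, including the root, is partitioned by its two or more children.

For $X\subseteq V$, two vertices of $X$ are *$X$-twins* if they have the same out-neighbours outside $X$. The resulting equivalence classes are the *classes of $X$*. The *width* of a hierarchy is the largest number of classes of any of its nodes. For binary hierarchies on undirected graphs, this is the measure underlying module-width (Rao 2008).

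**Lemma 2.1.** *(a) If $Y\subseteq X$, then $Y$-twins are $X$-twins.*

*(b) If $Y$ and $Y'$ are disjoint, the direction of the arc between $u\in Y$ and $v\in Y'$ depends only on the class of $u$ in $Y$ and the class of $v$ in $Y'$.*

*(c) If $T$ has clique-width at most $w$, it has a binary hierarchy of width at most $w$. If it has linear clique-width at most $w$, this hierarchy can be chosen so that every non-leaf node has a leaf as a child.*

*Proof.* Part (a) holds because $V\setminus X\subseteq V\setminus Y$. For (b), first replace $u$ by a $Y$-twin and then replace $v$ by a $Y'$-twin. Neither replacement changes the direction.

For (c), take as nodes the vertex sets of the subexpressions of a $w$-expression. All arcs between such a set $X$ and its complement are added after $X$ enters a union. Vertices of $X$ that have the same label at that moment are treated identically from then on, so they are $X$-twins. ∎

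### 2.2 Pairs of voters

Call a relation $R$ on a set $G$ *paired* if there are two rankings of $G$ such that both rank $u$ above $v$ exactly when $(u,v)\in R$. These two rankings contribute $2$ to the margin of $u$ over $v$ when $(u,v)\in R$. They contribute $0$ when neither $(u,v)$ nor $(v,u)$ lies in $R$. Reversing both rankings negates their contribution.

Let $R$ and $R'$ be relations on disjoint sets $G$ and $G'$. Their *parallel composition* is $R\cup R'$, and their *series composition* is $R\cup R'\cup(G\times G')$.

**Lemma 2.2.** *The empty relation is paired, and parallel and series compositions of paired relations are paired.*

*Proof.* For the empty relation, use a ranking and its reverse. Let $(\alpha,\alpha')$ give $R$ and let $(\beta,\beta')$ give $R'$. The concatenations $(\alpha\beta,\beta'\alpha')$ give the parallel composition, and $(\alpha\beta,\alpha'\beta')$ give the series composition. ∎

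### 2.3 The construction in four steps

1. **Start with one voter**, whose ranking keeps every node of the hierarchy together. It remains to correct the arcs that this voter gets wrong.
2. **Assign each correction to a node.** The node $Y$ is responsible for the arcs between $Y$ and its later siblings.
3. **Reuse pairs of voters.** A pair that works for $Y$ is unavailable inside $Y$, but it can work again inside the siblings of $Y$. With $r$ children per node and depth $q$, the cost is then proportional to $r+q$.
4. **Balance the two terms.** Taking $r$ of order $\sqrt{\log n}$ gives $q$ of order $\log n/\log\log n$.

The difficulty lies in step 3. The node $Y$ may have to treat two classes of a sibling differently, while later corrections need those same classes kept together. Section 3.2 resolves this.

## 3. Results

### 3.1 The alternating tournaments need many voters

For $h\ge1$, the *alternating tournament* $T_h$ has two vertices $a_x$ and $b_x$ for each string $x\in\{0,1\}^h$. For $x\ne y$, let $d(x,y)\in\{1,\dots,h\}$ be the first position at which $x$ and $y$ differ. The arcs are:

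- $a_x\to a_y$ and $b_x\to b_y$, when $x$ precedes $y$ lexicographically;
- $a_x\to b_y$, when $x=y$ or $d(x,y)$ is odd;
- $b_y\to a_x$, when $x\ne y$ and $d(x,y)$ is even.

This tournament has clique-width at most $4$. To see this, build the vertices whose strings begin with a prefix $p$ recursively, giving the $a$-vertices label $1$ and the $b$-vertices label $2$. When $p$ has length $h$, this is the single arc $a_p\to b_p$. Otherwise, relabel the part for $p1$ with $3$ and $4$, and unite it with the part for $p0$. The direction of every missing arc is determined by the two labels and the length of $p$. Add these arcs and relabel back.

The same recursion gives a hierarchy of width $2$. This is the least possible for a non-transitive tournament, since a binary hierarchy of width $1$ forces transitivity.

**Theorem 3.1.** *If $k$ voters induce $T_h$, then*
$$h\le 1+2k\log_{3/2}(12k).$$

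We use one fact about intervals.

**Lemma 3.2.** *Let $\mathcal A$ and $\mathcal B$ be nonempty finite indexed families of closed intervals. Suppose that at least a fraction $\delta>0$ of the pairs in $\mathcal A\times\mathcal B$ intersect. Then in one of the two families, at least a fraction $\delta/2$ of the intervals have a common point.*

*Proof.* When two intervals intersect, one contains the left endpoint of the other. By symmetry, we may assume that for at least a fraction $\delta/2$ of all pairs, the interval from $\mathcal A$ contains the left endpoint of the interval from $\mathcal B$. Averaging over $\mathcal B$ gives the required point. ∎

*Proof of Theorem 3.1.* Put $s_i(x)=1$ if voter $i$ ranks $a_x$ above $b_x$, and $s_i(x)=-1$ otherwise. There is a set $X_0$ of at least $2^{h-k}$ strings on which each $s_i(x)$ takes a constant value $s_i$. Let $J_i(x)$ be the closed interval whose endpoints are the positions of $a_x$ and $b_x$ in the ranking of voter $i$.

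Take distinct $x,y\in X_0$, and add the margin of $a_x$ over $b_y$ to the margin of $a_y$ over $b_x$. If $J_i(x)$ and $J_i(y)$ intersect, voter $i$ contributes $s_i$ to each margin. If they are disjoint, the two contributions cancel. The sum is therefore $2F(x,y)$, where
$$F(x,y)=\sum_{i:\ J_i(x)\cap J_i(y)\ne\emptyset}s_i .$$
The definition of $T_h$ now gives
$$F(x,y)>0\ \text{ if } d(x,y)\text{ is odd},\qquad F(x,y)<0\ \text{ if } d(x,y)\text{ is even}.\tag{1}$$

We choose a string one bit at a time. After $j$ steps we hold a prefix of length $j$, a nonempty set $X\subseteq X_0$ of strings with that prefix, and a set $K$ of voters. For every $i\in K$, the intervals $J_i(x)$ with $x\in X$ have a common point. The *density* is $\rho=|X|/2^{h-j}$. Initially $X=X_0$, $K=\emptyset$ and $\rho\ge2^{-k}$.

Let $\sigma=\sum_{i\in K}s_i$. Call a position *contrary* if it is odd and $\sigma\le0$, or if it is even and $\sigma>0$. For $j<h$, split $X$ into $X^0$ and $X^1$ according to bit $j+1$. There are three cases.

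*Case 1: position $j+1$ is not contrary.* Pass to the larger part. The density does not decrease.

*Case 2: the position is contrary, and one part has more than $3|X|/4$ strings.* Pass to that part. The density grows by a factor of at least $3/2$.

*Case 3: the position is contrary, and both parts have at least $|X|/4$ strings.* Every pair $(x,y)\in X^0\times X^1$ has $d(x,y)=j+1$, so $F(x,y)\ne\sigma$ by (1). The intervals of $x$ and $y$ thus intersect for some voter outside $K$. Hence there is one voter $i\notin K$ for whom at least a fraction $1/k$ of these pairs intersect. By Lemma 3.2, one part contains at least $|X|/(8k)$ strings whose intervals for voter $i$ have a common point. Pass to these strings and add $i$ to $K$. The new density is at least $\rho/(4k)$.

Let $n_1,n_2,n_3$ count the steps in the three cases, so that $n_1+n_2+n_3=h$. Case 3 enlarges $K$, so $n_3\le k$. Case 1 leaves $\sigma$ unchanged and makes the next position contrary, so $n_1\le1+n_2+n_3$. Finally, the density never exceeds $1$, which gives
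$$2^{-k}(3/2)^{n_2}(4k)^{-k}\le1,$$
that is, $n_2\le k\log_{3/2}(8k)$. Together these bounds yield
$$h\le1+2k+2k\log_{3/2}(8k)=1+2k\log_{3/2}(12k).\qquad∎$$

In terms of voting, each reversal of the majority between the two halves uses up a voter, and a voter can be made to last for only $O(\log k)$ levels on average.

### 3.2 The classes can be tracked by a few bits

The classes change as we descend a hierarchy. We record them with a bounded number of bits, under one restriction: a bit may be redefined only on a node where it has become constant.

**Lemma 3.3 (codes).** *Consider a hierarchy of width at most $w$, and put $s=2w-2$. Each non-leaf node $X$ can be given a code $m_X:X\to\{0,1\}^s$ such that the following hold for every child $Y$ of $X$.*

*(a) Vertices of $Y$ with the same value of $m_X$ are $Y$-twins.*

*(b) If $Y$ is not a leaf, each coordinate of $m_X$ is either constant on $Y$ or agrees on $Y$ with the same coordinate of $m_Y$.*

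*Proof.* Let $Y$ be a child of $X$, and let $Q$ be a class of $X$ that meets $Y$. By Lemma 2.1(a), $Q\cap Y$ is a union of classes $Q_1,\dots,Q_t$ of $Y$. For $1\le j<t$, call the pair
$$(Q_j,\ Q_{j+1}\cup\dots\cup Q_t)$$
a *split born at $Y$*. This split is *alive* at a node $Z\subseteq Y$ if both its sides meet $Z$.

Fix a node $Z$. Starting from the partition $\{Z\}$, apply in order the splits born along the path from the root to $Z$, intersecting their sides with $Z$. A split alive at $Z$ divides one current part in two, and any other split changes nothing. The final parts are the classes of $Z$. It follows that:

- at most $w-1$ splits are alive at $Z$;
- two vertices in different classes of $Z$ lie on opposite sides of some split alive at $Z$.

Next we extend each split $\tau=(S,S')$ born at $Y$ to a function $\varphi_\tau:Y\to\{0,1\}$. For $v\in Y$, let $Z(v)$ be the first node on the path from $Y$ to $\{v\}$ at which $\tau$ is not alive. Such a node exists, because no split is alive at a leaf. Put $\varphi_\tau(v)=1$ if $S$ meets $Z(v)$, and $\varphi_\tau(v)=0$ otherwise.

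Then $\varphi_\tau=1$ on $S$ and $\varphi_\tau=0$ on $S'$. Moreover, $\varphi_\tau$ is constant on each node $Z\subseteq Y$ at which $\tau$ is not alive, since $Z(v)$ is the same for all $v\in Z$.

Now assign each split a coordinate in $\{1,\dots,s\}$, working down from the root. If $Y$ is a child of $X$, give the splits born at $Y$ distinct coordinates that are not used by splits alive at $X$. Each of these two collections has at most $w-1$ members, so this is possible. Every split alive at $Y$ is born at $Y$ or alive at $X$. By induction, the splits alive at any one node have distinct coordinates.

Define coordinate $i$ of $m_X$ on the child $Y$ as follows. If a split $\tau$ with coordinate $i$ is alive at $X$ or born at $Y$, use $\varphi_\tau$; there is at most one such split. Otherwise use $0$.

Two vertices in different classes of $Y$ are separated by a split alive at $Y$, which proves (a). If coordinate $i$ of $m_X$ is not constant on $Y$, it equals $\varphi_\tau$ there for a split $\tau$ alive at $Y$. Coordinate $i$ of $m_Y$ is then also $\varphi_\tau$, which proves (b). ∎

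### 3.3 The same voters can be reused

Order the children of every node. Mark all of them as *active*, except that the last child may be left unmarked. We say that the marked hierarchy has *type $(r,q)$* if every node has at most $r$ active children and every path from the root to a leaf contains at most $q$ active nodes.

**Theorem 3.4.** *If $T$ has a hierarchy of width at most $w$ and type $(r,q)$, then it is induced with unit margin by*
$$1+2^{6w-4}(r+q-1)$$
*voters.*

*Proof.* Take the codes of Lemma 3.3, with $s=2w-2$. Colour the active nodes so that two of them have different colours whenever they are siblings or one contains the other. Working down from the root, a greedy choice needs at most $r+q-1$ colours.

**Groups.** For $I\subseteq\{1,\dots,s\}$, write $z_I$ for the restriction of a vector $z$ to the coordinates in $I$. The *$I$-groups* of a non-leaf node $X$ are the nonempty sets obtained by partitioning $X$ according to $m_X(v)_I$. A leaf is its own $I$-group. Lemma 3.3(b) gives:

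> (∗) Each $I$-group of a child lies in a single $I$-group of its parent.

**The corrections.** Let $Y$ and $Y'$ be children of $X$, with $Y$ earlier than $Y'$. In particular, $Y$ is active. By Lemmas 2.1(b) and 3.3(a), the direction of the arc between $u\in Y$ and $v\in Y'$ depends only on $m_X(u)$ and $m_X(v)$.

Fix $c\in\{0,1\}^s$. There is then a function $g:\{0,1\}^s\to\{0,1\}$ such that
$$\mathbf 1[v\to u]=g(m_X(v))\qquad\text{whenever } u\in Y,\ m_X(u)=c,\ v\in Y'.$$
For $J\subseteq\{1,\dots,s\}$, let $z^J$ be the vector that agrees with $c$ exactly on $J$. Put
$$\lambda_I(Y,Y',c)=\sum_{J\subseteq I}(-1)^{|I\setminus J|}g(z^J).$$
These are integers of absolute value at most $2^s$. By inclusion–exclusion, for all such $u$ and $v$,
$$\mathbf 1[v\to u]=\sum_I\lambda_I(Y,Y',c)\,\mathbf 1[m_X(v)_I=c_I].\tag{2}$$

**The relations.** Fix a set $I$, a vector $c$, a sign $\varepsilon\in\{1,-1\}$, an integer $t\in\{1,\dots,2^s\}$ and a colour $j$. For each active node $Y$ of colour $j$, with parent $X$, define
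$$C_Y=\{u\in Y:m_X(u)=c\},\qquad D_Y=\bigcup_{Y'}\{v\in Y':m_X(v)_I=c_I\}.$$
The union runs over the later siblings $Y'$ of $Y$ with $\varepsilon\lambda_I(Y,Y',c)\ge t$. Let
$$R=R(I,c,\varepsilon,t,j)=\bigcup_Y C_Y\times D_Y .$$

We claim that $R$ is paired. The two vertices of a pair in $R$ lie in the same $I$-group of the smallest node containing both. By (∗), they lie in the same $I$-group of every node containing both. Thus $R$ is the parallel composition of its restrictions to the $I$-groups of the root. It suffices to prove, by induction from the leaves, that its restriction to each $I$-group $G$ of each node $X$ is paired.

This is trivial for a leaf. Otherwise, by (∗), $G$ is partitioned into $I$-groups of children of $X$, which we call *blocks*. The restriction of $R$ to each block is paired by induction. If no pair of $R$ joins two blocks, Lemma 2.2 finishes the step.

Suppose that some pair does join two blocks. These blocks lie in different children of $X$. At most one child $Y$ of $X$ has colour $j$, so the pairs of $R$ joining different blocks are exactly those of $C_Y\times D_Y$. We have $C_Y\cup D_Y\subseteq G$, and $D_Y$ is a union of blocks. No pair of $R$ lies inside $Y$, because no proper descendant of $Y$ has colour $j$.

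The restriction of $R$ to $G$ can therefore be built in three stages:

1. Compose the blocks of $D_Y$ in parallel.
2. Place $C_Y$, with the empty relation, before them in series.
3. Add in parallel the other blocks outside $Y$ and the remaining single vertices of $G\cap Y$.

Lemma 2.2 proves the claim.

**The profile.** The first voter ranks the leaves in the order given by the hierarchy. For each tuple $(I,c,\varepsilon,t,j)$, add two voters who give the relation $R(I,c,\varepsilon,t,j)$, reversing both rankings when $\varepsilon=1$. The number of voters is
$$1+2\cdot2^s\cdot2^s\cdot2\cdot2^s\,(r+q-1)=1+2^{6w-4}(r+q-1).$$

Let the first voter rank $u$ above $v$. Let $X$ be the smallest node containing both, and let $Y\ni u$ and $Y'\ni v$ be its children. None of our relations contains $(v,u)$. The relation $R(I,c,\varepsilon,t,j)$ contains $(u,v)$ exactly when $j$ is the colour of $Y$ and
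$$c=m_X(u),\qquad m_X(v)_I=c_I,\qquad \varepsilon\lambda_I(Y,Y',c)\ge t.$$
In that case its two voters contribute $-2\varepsilon$ to the margin of $u$ over $v$.

Every integer $\lambda$ with $|\lambda|\le2^s$ satisfies $\sum_{\varepsilon,t}\varepsilon\,\mathbf 1[\varepsilon\lambda\ge t]=\lambda$. By (2), the total margin of $u$ over $v$ is therefore
$$1-2\cdot\mathbf 1[v\to u].$$
This is $1$ when $u\to v$ and $-1$ when $v\to u$, as required. ∎

### 3.4 Bounded linear clique-width needs boundedly many voters

**Corollary 3.5.** *Every tournament of linear clique-width at most $w$ is induced with unit margin by $1+2^{6w-4}$ voters.*

*Proof.* Take the hierarchy of Lemma 2.1(c). At each non-leaf node, put a leaf child first and make it the only active child. The hierarchy then has type $(1,1)$, and Theorem 3.4 applies. ∎

For example, suppose that the alternatives can be listed so that at most $c$ backward arcs cross each gap in the list. Every initial segment then has at most $c+1$ classes. The same argument bounds the number of voters in terms of $c$ alone, however long the list is.

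### 3.5 The order of growth for bounded clique-width

**Theorem 3.6.** *For every $w\ge4$ there is a constant $C_w$ such that, for all sufficiently large $n$,*
$$0.29\,\frac{\log_2n}{\log_2\log_2n}\ \le\ f_w(n)\ \le\ C_w\,\frac{\log_2n}{\log_2\log_2n}.$$
*The upper bound can be achieved with unit margin.*

*Proof.* For the lower bound, put $h=\lfloor\log_2n\rfloor-1$. Extend $T_h$ to $n$ vertices by adding vertices one at a time, each beating all those already present. The clique-width remains at most $4$. If $k$ voters induce the result, then either $k>h$ or, by Theorem 3.1,
$$k\ge\frac{h-1}{2\log_{3/2}(12h)}.$$
The bound follows because $\tfrac12\log_2(3/2)>0.29$.

For the upper bound, let $T$ have clique-width at most $w$. Lemmas 2.1(c) and A.1 give a hierarchy of width at most $w2^w$, with at most three children per node and depth at most $2\lceil\log_{3/2}n\rceil$.

Put $m=\lceil\tfrac12\log_3\log_2n\rceil$. Keep only the leaves and the nodes whose depth is divisible by $m$, and make every non-root node active. The new hierarchy has width at most $w2^w$ and type $(r,q)$, where
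$$r=3^m\le3\sqrt{\log_2n},\qquad q=\left\lceil\frac{2\lceil\log_{3/2}n\rceil}{m}\right\rceil=O\!\left(\frac{\log n}{\log\log n}\right).$$
Theorem 3.4 completes the proof. ∎

The result can also be read with the electorate fixed and the agenda growing.

**Corollary 3.7.** *Fix $w\ge4$. As the odd integer $k$ tends to infinity, the least order of a tournament of clique-width at most $w$ that $k$ voters cannot induce is $2^{\Theta(k\log k)}$.*

*Proof.* Theorem 3.1 supplies such a tournament $T_h$ with $h=O(k\log k)$. Conversely, the profile in Theorem 3.6 has an odd number of voters, and it can be padded to any larger odd number by adding pairs of opposite rankings. So a tournament of order $n$ that $k$ voters cannot induce satisfies $k=O_w(\log n/\log\log n)$. This gives $\log n=\Omega_w(k\log k)$. ∎

## 4. Discussion and open problems

### 4.1 The same trade-off in both bounds

The two proofs meet at the same exchange rate between voters and levels. With $k$ voters available, the construction merges about $\log k$ levels into one node. It then spends only a bounded number of voters on each child of that node and keeps the rest for use below. The lower bound shows that no profile can do better by more than a constant factor, even if it allows large margins and ignores the hierarchy.

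Both results are asymptotic. The tournament that Theorem 3.1 provides against five voters is enormous, and our proof gives a constant $C_w$ that is doubly exponential in $w$.

### 4.2 Open problems

**Open problem 1 (dependence on the width).** Can $C_w$, or the bound in Corollary 3.5, be made polynomial in $w$? Is $f_3(n)$ bounded?

**Open problem 2 (twin-width).** Bounded twin-width (Bonnet et al. 2022) is more general than bounded clique-width, so our lower bound applies to it. Do $O(\log n/\log\log n)$ voters still suffice?

**Open problem 3 (obstructions).** Which hereditary classes of tournaments of bounded clique-width have bounded majority dimension? Such a class must exclude some $T_h$. We do not know whether excluding a member of each of finitely many similar families is sufficient.

## Appendix A. Balancing a hierarchy

**Lemma A.1.** *If $T$ has a binary hierarchy of width at most $w$, then it has a hierarchy of width at most $w2^w$, with at most three children per node and depth at most $2\lceil\log_{3/2}n\rceil$.*

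*Proof.* Call the nodes of the given hierarchy *whole pieces*. Call $X\setminus Z$ a *punctured piece* when $Z$ is a descendant of $X$ at least two levels below it.

The out-neighbours of a vertex of $X\setminus Z$ outside that piece are determined by two things: its class in $X$, and the direction of its arcs to each class of $Z$. Every piece therefore has at most $w2^w$ classes. We build the new hierarchy from pieces, starting with $V$.

Let $X$ be a whole piece with at least two vertices. Descend from $X$, always into a larger child, until reaching a node $Z$ with $|Z|\le2|X|/3$. Then $|Z|>|X|/3$. Give $X$ the children $Z$ and $X\setminus Z$. Both are pieces of size at most $2|X|/3$.

Let $S=X\setminus Z$ be a punctured piece, and let $X=X_0\supset X_1\supset\dots\supset X_\ell=Z$ be the path from $X$ to $Z$. The sets $W_i=X_{i-1}\setminus X_i$ are whole pieces that partition $S$. Choose the least $i$ with $|W_1\cup\dots\cup W_i|\ge|S|/2$. Give $S$ as children the nonempty sets among
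$$X\setminus X_{i-1},\qquad W_i,\qquad X_i\setminus Z.$$
There are at least two of them because $\ell\ge2$, and all are pieces. The first and last have size at most $|S|/2$, and the middle one is whole.

Every grandchild of a piece thus has at most two thirds of its size, which gives the stated depth. ∎
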